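\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts, mathtools}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Geometric direct finiteness]{An elementary proof of the geometric direct finiteness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A10, 16S34, 20C07, 37B15, 68Q80}
\keywords{direct finiteness, stable finiteness, surjunctive group, algebraic variety, cellular automata, Nullstellensatz}

\begin{abstract}
Let $G$ be a surjunctive group and let $X$ be an algebraic variety over an algebraically closed field. A theorem of Phung states that a one-sided unit in the monoid of algebraic cellular automata over $G$ with alphabet $X$ is a two-sided unit. We give a short proof in which the only external ingredient is Hilbert's Nullstellensatz. With the convention $0^{-1}=0$, each local defining map can be written as a single arithmetic formula, and the formulas of a counterexample would still define a counterexample over a suitable finite field. No model of $X$ over a ring is needed, and the argument applies to all piecewise rational local defining maps.
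\end{abstract}
\maketitle

\section{Introduction}

Kaplansky \cite{kap} proved that the group ring $k[G]$ is \emph{directly finite}, meaning that $ab=1$ implies $ba=1$, whenever the field $k$ has characteristic zero, and he asked about positive characteristic. Elek and Szab\'o \cite{elek} gave a positive answer for sofic groups. Counterexamples for general groups were announced in 2026 \cite{openai}. This paper concerns a nonlinear form of direct finiteness due to Phung \cite{phung}.

Let $G$ be a group and let $A$ be a set. A finite \emph{memory set} $M\subset G$ and a \emph{local defining map} $\mu\colon A^M\to A$ determine the \emph{cellular automaton}
\[
\tau\colon A^G\to A^G,\qquad \tau(c)(g)=\mu\bigl((c(gh))_{h\in M}\bigr).
\]
The group $G$ is \emph{surjunctive} \cite{gottschalk} if, whenever $A$ is finite, all injective cellular automata $A^G\to A^G$ are surjective. Sofic groups have this property by the theorem of Gromov and Weiss \cite{gromov}, \cite{weiss}. For an algebraic variety $X$ over a field $K$, we write $CA_{alg}(G,X,K)$ for the monoid of cellular automata on $X(K)^G$ having a local defining map that comes from a $K$-morphism $X^M\to X$.

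Our goal is a simple proof of the main result of \cite{phung} (Theorem~C there).

\begin{theoremletter}[Phung]\label{t:main}
Let $K$ be an algebraically closed field, $X$ an algebraic variety over $K$, and $G$ a surjunctive group. For all $\sigma,\tau\in CA_{alg}(G,X,K)$, the relation $\sigma\circ\tau=\Id$ implies $\tau\circ\sigma=\Id$.
\end{theoremletter}

The hypothesis on $G$ cannot be weakened, since for finite $X$ the conclusion already characterizes surjunctive groups \cite[Theorem~1]{castillo}.

The proof in \cite{phung} spreads out $X$, the two local defining maps, and the relation between them over a finitely generated ring, by the limit theorems of \cite[\S 8]{ega}. Surjunctivity is applied to a family of finite alphabets exhausting the closed points of the model. Chevalley's theorem, the theory of Jacobson schemes, and a base change then show that $\tau$ has dense image. The same machinery is used for algebraic group alphabets in \cite{phung-weak}. Shorter proofs are known in the linear case, which amounts to the stable finiteness of $K[G]$: see Bradford and Fournier-Facio \cite[Corollary~3.25]{bff}, and Ceccherini-Silberstein, Coornaert, and Phung \cite{ccp}, who use the Lefschetz principle and discuss further proofs. These arguments do not treat general varieties, for which we know of no proof other than the original one.

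We avoid models of $X$ by forgetting how its charts are glued. Put $0^{-1}=0$ in every field. Call a map from a subset of $K^N$ to $K^n$ \emph{piecewise rational} if each of its coordinates is given by a formula built from variables, constants in $K$, and the operations $+$, $-$, $\cdot$, ${}^{-1}$. The points of any variety can be identified with a Zariski closed subset of some $K^n$ so that all morphisms $X^M\to X$ become piecewise rational (Lemma~\ref{l:terms}). Theorem~\ref{t:main} is therefore a special case of the following statement, in which no continuity is required.

\begin{theoremletter}\label{t:piecewise}
Let $K$ be an algebraically closed field, $A\subset K^n$ a Zariski closed subset, and $G$ a surjunctive group. Let $\sigma,\tau\colon A^G\to A^G$ be cellular automata with piecewise rational local defining maps. If $\sigma\circ\tau=\Id$, then $\tau\circ\sigma=\Id$.
\end{theoremletter}

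The advantage of such a formula is that it defines a map everywhere, over any field in which its constants can be read. A counterexample to Theorem~\ref{t:piecewise} is described by finitely many implications between equations, and the Nullstellensatz carries these to one finite field. Since a pattern witnessing $\tau\circ\sigma\neq\Id$ is carried along, the image of $\tau$ never has to be studied.

The plan of reducing to finite alphabets is that of \cite{phung}, and transporting a whole counterexample is the approach of \cite{ccp} in the linear case. The devices that we combine are all known. Reducing a Nullstellensatz identity modulo a maximal ideal is classical, see Serre \cite[\S 1]{serre}. Cutting a variety into affine pieces is the usual way to make it a definable set in model theory, see \cite[\S 7.4]{marker}. The convention $0^{-1}=0$ and the equations \eqref{e:inverse} below come from the theory of commutative von Neumann regular rings and of meadows \cite{olivier}, \cite{meadows}.

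Section~\ref{s:varieties} writes morphisms as formulas, and Section~\ref{s:finite} gives the passage to a finite field. Theorems~\ref{t:main} and~\ref{t:piecewise} are proved in Section~\ref{s:proof}. In Section~\ref{s:applications}, we recover the results of \cite{phung} on near rings and group rings.

\section{Algebraic varieties and piecewise rational maps}\label{s:varieties}

\subsection{Algebraic varieties}
Throughout, $K$ is an algebraically closed field. As in \cite{phung}, a variety is a reduced separated $K$-scheme of finite type, and it need not be irreducible or quasi-projective. We identify it with its set of $K$-points, carrying the Zariski topology. Recall that a morphism from a locally closed subset of $K^N$ to $K^n$ is locally of the form $q^{-1}p$, where $p$ is an $n$-tuple of polynomials and $q$ is a polynomial with no zero on the open set in question.

\subsection{Morphisms as terms}
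A \emph{term} is a formal expression built from variables and elements of $K$, its \emph{constants}, by finitely many applications of $+$, $-$, $\cdot$, ${}^{-1}$. Terms are evaluated with the convention $0^{-1}=0$, so the piecewise rational maps are the maps given by tuples of terms.

The indicator function of a locally closed subset of $K^N$ is given by a term. Indeed, the zero set $Z$ of polynomials $e_1,\dots,e_s$ has indicator function
\[
\chi_Z=\prod_{l=1}^s\,(1-e_l\cdot e_l^{-1}),
\]
and a difference $Z\setminus Z'$ of closed sets has indicator function $\chi_Z\cdot(1-\chi_{Z'})$.

\begin{lemma}\label{l:terms}
For every variety $X$ over $K$, there are a closed subset $A$ of some $K^n$ and a bijection $\pi\colon A\to X$ such that, for every morphism $f\colon X^m\to X$, the map $F=\pi^{-1}\circ f\circ\pi^m\colon A^m\to A$ is piecewise rational.
\end{lemma}

\begin{proof}
Cover $X$ by affine open sets $U_1,\dots,U_r$. The sets $V_i=U_i\setminus\bigcup_{j<i}U_j$ partition $X$, and $V_i$ is affine since it is closed in $U_i$. For $n$ large, choose closed copies $A_i\subset K^n$ of the $V_i$ lying in distinct parallel hyperplanes. Let $A=\bigcup_i A_i$. The isomorphisms $A_i\to V_i$ together form a bijective morphism $\pi\colon A\to X$.

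The sets $W_i=(f\circ\pi^m)^{-1}(V_i)$ are locally closed in $K^{nm}$ and cover $A^m$, and $F$ restricts to a morphism on each of them. As the $W_i$ are quasi-compact, $A^m$ is a finite union of locally closed sets $C_1,\dots,C_s$ such that $F=q_j^{-1}p_j$ on $C_j$, for a polynomial $q_j$ and an $n$-tuple of polynomials $p_j$. Hence, on $A^m$,
\[
F=\sum_{j=1}^s\Bigl(\chi_{C_j}\prod_{l<j}(1-\chi_{C_l})\Bigr)\,q_j^{-1}p_j. \qedhere
\]
\end{proof}

\section{A consequence of Hilbert's Nullstellensatz}\label{s:finite}

\subsection{The Nullstellensatz}
We use it in its two standard forms. First, if a polynomial $t$ over $K$ vanishes at all common zeros in $K^N$ of the polynomials $s_1,\dots,s_r$, then a power of $t$ lies in the ideal $(s_1,\dots,s_r)$ \cite[Theorem~1.6]{eisenbud}. Second, a field that is finitely generated as an algebra over a subfield is a finite extension of that subfield \cite[Proposition~7.9]{am}.

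The second form yields the well-known fact that a field $k$ which is finitely generated as a ring is finite. Indeed, $k$ is a finite extension of its prime field. If the latter were $\Q$, then the generators, and so all elements of $k$, would be integral over some $\Z[1/b]$. This fails for $1/p$ when $p$ is a prime not dividing $b$.

\subsection{Passage to a finite field}
A \emph{law} is an implication
\begin{equation}\label{e:law}
s_1=\dots=s_r=0\ \Longrightarrow\ t=0,
\end{equation}
where $s_1,\dots,s_r,t$ are terms and $r\geq 0$. It \emph{holds in $K$} if it is true for all values of the variables in $K$. Suppose that a field $k$ is a quotient of a subring of $K$ containing the constants of a term. We evaluate this term in $k$ by first replacing each constant by its image and then performing all operations in $k$. A law \emph{holds in $k$} if its terms can be so evaluated and it is true for all values of the variables in $k$.

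\begin{lemma}\label{l:transfer}
Given finitely many laws that hold in $K$, there is a finite field $k$, a quotient of a subring of $K$, in which they all hold.
\end{lemma}

\begin{proof}
In every field, the relation $y=u^{-1}$ is equivalent to
\begin{equation}\label{e:inverse}
u^2y-u=0,\qquad uy^2-y=0,
\end{equation}
as one sees by separating the cases $u\neq0$ and $u=0$. If a law involves an inversion, choose an occurrence of a subterm $u^{-1}$ with $u$ free of inversions, replace it by a new variable $y$, and add \eqref{e:inverse} to the hypotheses. The new law has the same constants and one inversion fewer. It is equivalent to the old one in $K$ and in every field $k$ as above. We may thus assume that all terms are polynomial expressions.

For each law \eqref{e:law}, the Nullstellensatz now gives a polynomial identity
\begin{equation}\label{e:certificate}
t^e=h_1s_1+\dots+h_rs_r,\qquad e\geq1.
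\end{equation}
Let $R\subset K$ be the subring generated by the constants of all the laws and the coefficients of all the $h_i$. Let $k$ be the quotient of $R$ by any maximal ideal. The field $k$ is finitely generated as a ring, hence finite. The identities \eqref{e:certificate} remain true over $k$, so the laws hold in $k$.
\end{proof}

\section{Proof of the main geometric result}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:piecewise}]
Let $P$ be a finite tuple of polynomials with zero set $A$. Enlarging a memory set only adds unused variables, so we may take a common memory set $M\ni 1_G$ for $\tau$ and $\sigma$. Fix $n$-tuples of terms $\mu$ and $\eta$ giving their respective local defining maps. Put $M^2=\{gh\colon g,h\in M\}\supset M$, and let $x=(x_g)_{g\in M^2}$, where each $x_g$ is an $n$-tuple of variables. Substitution gives the $n$-tuple of terms
\[
(\eta*\mu)(x)\coloneqq\eta\Bigl(\bigl(\mu((x_{gh})_{h\in M})\bigr)_{g\in M}\Bigr),
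\]
which is a local defining map of $\sigma\circ\tau$ with memory set $M^2$. In the same way, $\mu*\eta$ is a local defining map of $\tau\circ\sigma$.

Suppose that $\sigma\circ\tau=\Id$ but $\tau\circ\sigma\neq\Id$. Then there is $a\in A^{M^2}$ such that some coordinate $d$ of $(\mu*\eta)(a)-a_{1_G}$ is nonzero. We keep $d$ unevaluated, as a term without variables in which the coordinates of $a$ are constants. Read coordinatewise, the following statements form a finite list of laws that hold in $K$:
\begin{gather}
P(x_g)=0\ \ (g\in M)\quad\Longrightarrow\quad P(\mu(x\vert_M))=P(\eta(x\vert_M))=0,\label{e:stable}\\
P(x_g)=0\ \ (g\in M^2)\quad\Longrightarrow\quad(\eta*\mu)(x)-x_{1_G}=0,\label{e:left}\\
P(a_g)=0\ \ (g\in M^2),\qquad d\cdot d^{-1}-1=0.\label{e:witness}
\end{gather}
By Lemma~\ref{l:transfer}, they hold in a finite field $k$. Let $B$ be the zero set of $P$ in $k^n$.

By \eqref{e:stable}, the terms $\mu,\eta$ define maps $B^M\to B$, and hence cellular automata $\tau_B,\sigma_B\colon B^G\to B^G$. Their two composites again have local defining maps $\eta*\mu$ and $\mu*\eta$, now evaluated in $k$. By \eqref{e:left}, we have $\sigma_B\circ\tau_B=\Id$, so $\tau_B$ is injective. Since $B$ is finite and $G$ is surjunctive, $\tau_B$ is bijective, and therefore $\tau_B\circ\sigma_B=\Id$.

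On the other hand, \eqref{e:witness} says that the image $\bar a$ of $a$ lies in $B^{M^2}$ and that $(\mu*\eta)(\bar a)\neq\bar a_{1_G}$. Any $c\in B^G$ extending $\bar a$ then satisfies $\tau_B(\sigma_B(c))\neq c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Identify $X(K)$ with $A\subset K^n$ by the bijection of Lemma~\ref{l:terms}. The local defining maps of $\sigma$ and $\tau$ become piecewise rational, and Theorem~\ref{t:piecewise} applies.
\end{proof}

\section{Applications}\label{s:applications}

For completeness, we deduce the other results of \cite{phung}. The deductions follow that paper, with the necessary embeddings written out.

\subsection{Near rings}
Let $k$ be any field. The group $G$ acts on the $k$-algebra $R(k,G)=k[X_g\colon g\in G]$ by $gX_h=X_{gh}$. The near ring product $\alpha\star\beta$ is obtained from $\alpha$ by substituting $h\beta$ for each $X_h$, and its identity element is $X_{1_G}$.

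\begin{theorem}[{\cite[Theorems~A and~5.1]{phung}}]
If $G$ is surjunctive, then $\alpha\star\beta=X_{1_G}$ implies $\beta\star\alpha=X_{1_G}$ for all $\alpha,\beta\in R(k,G)$.
\end{theorem}

\begin{proof}
Let $K$ be an algebraic closure of $k$. Define $\tau_\alpha\in CA_{alg}(G,\A^1,K)$ by $\tau_\alpha(c)(g)=(g\alpha)(c)$, where $X_h$ is evaluated at $c(h)$. Then $\tau_{X_{1_G}}=\Id$, and the identity $g(\alpha\star\beta)=(g\alpha)\star\beta$ gives $\tau_{\alpha\star\beta}=\tau_\alpha\circ\tau_\beta$. Since $K$ is infinite, $\tau_\alpha$ determines $\alpha$. Thus $(R(k,G),\star)$ embeds in a monoid which is directly finite by Theorem~\ref{t:main}.
\end{proof}

\subsection{Group rings}
A ring $S$ is \emph{stably finite} if $\Mat_n(S)$ is directly finite for all $n\geq1$. As in \cite{phung}, algebraic groups are assumed to be varieties.

\begin{theorem}[{\cite[Theorems~B and~D]{phung}}]
Let $E$ be a field, or the endomorphism ring of a commutative algebraic group $Y$ over an algebraically closed field $K$. If $G$ is surjunctive, then $E[G]$ is stably finite.
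\end{theorem}

\begin{proof}
A field embeds in the endomorphism ring of the additive group over its algebraic closure, so it suffices to treat the second case. Write $\alpha\in\Mat_n(E[G])$ as a finite sum $\sum_h\alpha_hh$ with $\alpha_h\in\Mat_n(E)$, and define $\tau_\alpha\in CA_{alg}(G,Y^n,K)$ by
\[
\tau_\alpha(c)(g)=\sum_h\alpha_h(c(gh)).
\]
Then $\tau_1=\Id$ and $\tau_{\alpha\beta}=\tau_\alpha\circ\tau_\beta$. Applying $\tau_\alpha$ to configurations supported at one point recovers each $\alpha_h$ on $K$-points, hence as a morphism. So the multiplicative monoid of $\Mat_n(E[G])$ embeds in $CA_{alg}(G,Y^n,K)$, and Theorem~\ref{t:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{am}
{\sc M.~F. Atiyah and I.~G. Macdonald}, {\em Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem{meadows}
{\sc J.~A. Bergstra, Y.~Hirshfeld, and J.~V. Tucker}, {\em Meadows and the equational specification of division}, Theoret. Comput. Sci., 410 (2009), pp.~1261--1271.

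\bibitem{bff}
{\sc H.~Bradford and F.~Fournier-Facio}, {\em Hopfian wreath products and the stable finiteness conjecture}, arXiv:2211.01510.

\bibitem{castillo}
{\sc A.~Castillo-Ramirez}, {\em Generating infinite monoids of cellular automata}, arXiv:2004.07321.

\bibitem{ccp}
{\sc T.~Ceccherini-Silberstein, M.~Coornaert, and X.~K. Phung}, {\em First-order model theory and Kaplansky's stable finiteness conjecture for surjunctive groups}, Groups Geom. Dyn., 19 (2025), pp.~495--503.

\bibitem{eisenbud}
{\sc D.~Eisenbud}, {\em Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{elek}
{\sc G.~Elek and E.~Szab\'o}, {\em Sofic groups and direct finiteness}, J. Algebra, 280 (2004), pp.~426--434.

\bibitem{gottschalk}
{\sc W.~Gottschalk}, {\em Some general dynamical notions}, in Recent Advances in Topological Dynamics, Lecture Notes in Mathematics 318, Springer, 1973, pp.~120--125.

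\bibitem{gromov}
{\sc M.~Gromov}, {\em Endomorphisms of symbolic algebraic varieties}, J. Eur. Math. Soc., 1 (1999), pp.~109--197.

\bibitem{ega}
{\sc A.~Grothendieck}, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES, 28 (1966).

\bibitem{kap}
{\sc I.~Kaplansky}, {\em Fields and Rings}, University of Chicago Press, 1969.

\bibitem{marker}
{\sc D.~Marker}, {\em Model Theory: An Introduction}, Graduate Texts in Mathematics 217, Springer, 2002.

\bibitem{olivier}
{\sc J.-P. Olivier}, {\em Anneaux absolument plats universels et \'epimorphismes \`a buts r\'eduits}, S\'eminaire d'alg\`ebre commutative, 2 (1967--1968), exp.~6, pp.~1--12.

\bibitem{openai}
{\sc OpenAI}, {\em A counterexample to Kaplansky's direct-finiteness conjecture in characteristic two}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{phung}
{\sc X.~K. Phung}, {\em A geometric generalization of Kaplansky's direct finiteness conjecture}, Proc. Amer. Math. Soc., 151 (2023), pp.~2863--2871. Numbering follows arXiv:2111.07930.

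\bibitem{phung-weak}
{\sc X.~K. Phung}, {\em Weakly surjunctive groups and symbolic group varieties}, arXiv:2111.13607.

\bibitem{serre}
{\sc J.-P. Serre}, {\em How to use finite fields for problems concerning infinite fields}, arXiv:0903.0517.

\bibitem{weiss}
{\sc B.~Weiss}, {\em Sofic groups and dynamical systems}, Sankhy\=a Ser. A, 62 (2000), pp.~350--359.

\end{thebibliography}

\end{document}
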